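\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsopn,enumerate}

\newcounter{intronum}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}[intronum]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\homology}{\ensuremath{{\sf{H}}}}
\newcommand{\integers}{\ensuremath{\mathbb{Z}}}
\newcommand{\cuco}{{\mathcal{X}}}
\newcommand{\half}{\mathfrak h}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}
\title[Cocompactly cubulated graph manifolds are chargeless]{A short proof that cocompactly cubulated graph manifolds are chargeless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen and Przytycki proved that a graph manifold with virtually cocompactly cubulated fundamental group is chargeless. We give a short elementary proof, based on a signed count of halfspaces and a pigeonhole argument.
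\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $M$ be a \emph{graph manifold}: a compact oriented aspherical $3$--manifold whose JSJ tori cut it into Seifert-fibred \emph{blocks}. The group $\pi_1M$ is \emph{virtually cocompactly cubulated} if one of its finite-index subgroups is the fundamental group of a compact nonpositively curved cube complex.

Without compactness, virtual cubulations exist when $M$ is nonpositively curved \cite{Liu} and when $M$ has boundary \cite{PW}. Hagen and Przytycki \cite{HP} found the exact obstruction to compactness. The purpose of this note is to give a direct proof of their main theorem.

We keep the conventions of \cite{HP}. Thus the JSJ decomposition of $M$ is nontrivial, and Sol manifolds and manifolds containing $\pi_1$--injective Klein bottles are excluded. Every block then has an oriented hyperbolic base orbifold. We regard a block $B$ as a component of $M$ cut open along the JSJ tori. Let $T_1,\dots,T_k$ be the components of $\partial B$ that come from JSJ tori, and let $Z_i\subset T_i$ be a fiber of the block on the other side of $T_i$, which may be $B$ again.

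\begin{defn}\label{def:chargeless}
We call $M$ \emph{chargeless} if for each block $B$ there are nonzero integers $n_1,\dots,n_k$ such that $\sum_i n_i[Z_i]=0$ in $\homology_1(B,B\cap\partial M;\integers)$.
\end{defn}

For a block disjoint from $\partial M$ this is the usual relation in $\homology_1(B;\integers)$. The other blocks are often exempted from the definition \cite{Tid}; our argument treats all blocks at once.

\begin{thmi}[Hagen--Przytycki]\label{thmi:main}
Every graph manifold with virtually cocompactly cubulated fundamental group is chargeless.
\end{thmi}

The converse is a separate construction in \cite{HP}, which we do not revisit.

The original proof of Theorem~\ref{thmi:main} analyzes flats and half-flats in the cube complex, uses asymptotic cones to obtain convex cores for the tori and then for the blocks, and splits the latter using rank rigidity \cite{CS}. Several of these steps can now be quoted from the cubical flat torus theorem \cite{WW} and the theory of convex-cocompact subgroups (see \cite[Sec~2]{FLS}). Our proof needs none of this machinery. To the fiber of a block we associate the set of halfspaces that it \emph{enters}. Counting these halfspaces with signs defines a homomorphism from the group of the block to $\integers$, positive on the fiber. We then show that fibers of adjacent blocks never enter the same halfspace. Hence the homomorphism kills the adjacent fibers, and its Poincar\'e dual gives the required relation.

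The result closest to the step on adjacent fibers is due to Hruska and Nguyen \cite{HN}. They deduce from distortion estimates that a surface with two adjacent horizontal pieces cannot be used in a cocompact cubulation. Proposition~\ref{prop:adjacent} is a counterpart for arbitrary hyperplanes, and its proof requires no estimates. The tools of Section~\ref{sec:halfspaces} are versions of known ones. The signed count is the transfer character of a commensurated set, see Cornulier \cite{Cor}. The existence of a homomorphism from a centralizer to $\integers$ that is nonzero on the central element is familiar from splitting theorems \cite[Thm~II.6.12]{BH}, \cite{Gen}. Lemma~\ref{lem:finite} uses the standard argument for cocompactness of centralizers, as in Ruane \cite{Rua}.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:halfspaces} contains the two facts that we need about groups acting on cube complexes. In Section~\ref{sec:graph} we apply them to fibers of adjacent blocks and deduce Theorem~\ref{thmi:main}.

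\medskip
\noindent\textbf{Prerequisites.} We use the following properties of a CAT(0) cube complex \cite{Sag}. Each hyperplane is closed and convex, and divides the vertex set into two \emph{halfspaces}. The distance between two vertices in the $1$--skeleton is the number of hyperplanes separating them. The nearest-point projection to a closed convex set is $1$--Lipschitz in the CAT(0) metric \cite[Prop~II.2.4]{BH}.

\section{Halfspaces and centralizers}\label{sec:halfspaces}

In this section $H$ is a group acting properly and cocompactly on a CAT(0) cube complex $\cuco$. In particular $\cuco$ is locally finite. We write $C(z)$ for the centralizer of $z$ in $H$.

\subsection{Flux}

For vertices $x,y$ of $\cuco$, let $[x,y]$ be the function on the set of halfspaces given by
\[
[x,y](\half)=\mathbf 1_{\half}(y)-\mathbf 1_{\half}(x).
\]
Its support is finite: it consists of the halfspaces of the hyperplanes separating $x$ from $y$. We have $[x,y]+[y,w]=[x,w]$ and $g[x,y]=[gx,gy]$ for $g\in H$.

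\begin{defn}[Flux, entering]\label{defn:flux}
Let $\mathcal A$ be a set of halfspaces preserved by $g\in H$. The \emph{flux} of $g$ through $\mathcal A$ is
\[
\phi_{\mathcal A}(g)=\sum_{\half\in\mathcal A}[x,gx](\half),
\]
where $x$ is any vertex. We say that $g$ \emph{enters} a halfspace $\half$ if its flux through the orbit $\langle g\rangle\half$ is positive. Let $\Ent(g)$ be the set of halfspaces that $g$ enters.
\end{defn}

The flux does not depend on $x$, since $[y,gy]-[x,gx]=g[x,y]-[x,y]$ sums to zero over $\mathcal A$. Using the base vertex $cx$ on the left, we get $\phi_{c\mathcal A}(cgc^{-1})=\phi_{\mathcal A}(g)$ for $c\in H$. Since $[x,gg'x]=[x,gx]+g[x,g'x]$, the map $\phi_{\mathcal A}$ is a homomorphism from the stabilizer of $\mathcal A$ to $\integers$.

For intuition only, we note that if $g$ has a combinatorial axis, then $g$ enters exactly those halfspaces that contain its positive end but not its negative end.

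\begin{lem}\label{lem:enter}
Let $z\in H$ have infinite order. Then the following hold:
\begin{enumerate}
\item The set $\Ent(z)$ is $C(z)$--invariant.
\item It consists of finitely many $\langle z\rangle$--orbits, each of which is infinite.
\item It is nonempty.
\end{enumerate}
Consequently $\phi_{\Ent(z)}$ is a homomorphism $C(z)\to\integers$ that is positive on $z$.
\end{lem}

\begin{proof}
For $c\in C(z)$ we have $\phi_{\langle z\rangle c\half}(z)=\phi_{c\langle z\rangle\half}(czc^{-1})=\phi_{\langle z\rangle\half}(z)$, which gives~(1).

Each orbit in $\Ent(z)$ meets the finite support of $[x,zx]$, so there are finitely many of them. If $\mathcal A$ is a finite orbit, then the homomorphism $\phi_{\mathcal A}$ is bounded by $|\mathcal A|$, and hence is zero. This proves~(2).

Suppose that $\Ent(z)$ is empty. Replacing halfspaces by their complements changes the sign of the flux, so $[x,zx]$ sums to zero over every $\langle z\rangle$--orbit. Therefore $[x,zx]=zu-u$ for some finitely supported function $u$. By telescoping, $[x,z^nx]=z^nu-u$ for all $n\geq 1$. The number of hyperplanes separating $x$ from $z^nx$ is thus bounded, which contradicts properness. This proves~(3).

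Finally, $\phi_{\Ent(z)}(z)$ is the sum of the fluxes of $z$ through the orbits in $\Ent(z)$, and these are positive.
\end{proof}

\subsection{Invariant hyperplanes}

The next lemma is where cocompactness is essential.

\begin{lem}\label{lem:finite}
Let $a,a'\in H$ satisfy $C(a)\cap C(a')=\{1\}$. Then only finitely many hyperplanes are preserved by both $a$ and $a'$.
\end{lem}

\begin{proof}
We use the CAT(0) metric. Choose $D$ so large that the set $Y$ of points moved at most $D$ by each of $a,a'$ is nonempty. If a hyperplane is preserved by $a$ and $a'$, then the projection to it commutes with $a,a'$ and is $1$--Lipschitz, so it maps $Y$ into $Y$. Hence every such hyperplane meets $Y$, and by local finiteness it suffices to show that $Y$ is bounded.

Let $K\subset\cuco$ be compact with $HK=\cuco$. If $gK$ meets $Y$, then each of $g^{-1}ag$ and $g^{-1}a'g$ moves a point of $K$ by at most $D$. By properness, this leaves finitely many possibilities for the pair $(g^{-1}ag,\,g^{-1}a'g)$. Since $C(a)\cap C(a')=\{1\}$, this pair determines $g$. Thus $Y$ is covered by finitely many translates of $K$.
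\end{proof}

\section{Cubulations of graph manifolds}\label{sec:graph}

We now prove Theorem~\ref{thmi:main}. Let $G=\pi_1M$, and let $H\leq G$ be a finite-index subgroup acting properly and cocompactly on a CAT(0) cube complex $\cuco$.

\subsection{Preliminaries}

Let $\Gamma$ be the Bass--Serre tree of the JSJ decomposition. The stabilizer $G_v$ of a vertex $v$ is the fundamental group of a block. Let $z_v\in G_v$ be the class of a regular fiber. We recall the standard structure of these groups \cite{Sco,AFW}.

The element $z_v$ has infinite order, is central in $G_v$, and fixes every edge at $v$. We have $g\langle z_v\rangle g^{-1}=\langle z_{gv}\rangle$ for $g\in G$, and $\langle z_v\rangle\cap\langle z_{v'}\rangle=\{1\}$ for adjacent vertices $v,v'$. The universal cover of the base orbifold is a convex region $P_v\subset\mathbb H^2$ bounded by geodesic lines. The group $G_v$ acts on $P_v$ by orientation-preserving isometries, with kernel $\langle z_v\rangle$. Each edge at $v$ corresponds to a boundary line of $P_v$ with the same stabilizer in $G_v$.

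We call $a\in G_v$ \emph{non-peripheral} if it acts on $P_v$ as a hyperbolic isometry whose axis is not a boundary line. Such elements exist, because the base orbifold is hyperbolic. If $a$ is non-peripheral, then so is $a^pz_v^q$ for $p\neq0$.

\begin{lem}\label{lem:centralizer}
Let $v,v'$ be adjacent, and let $a\in G_v$ and $a'\in G_{v'}$ be non-peripheral. Then only the identity of $G$ commutes with both $a$ and $a'$.
\end{lem}

\begin{proof}
A hyperbolic isometry of $\mathbb H^2$ preserves no line other than its axis. Hence $a$ fixes no edge at $v$, and so $v$ is the only vertex of $\Gamma$ fixed by $a$. Likewise, $v'$ is the only vertex fixed by $a'$. An element $g$ commuting with $a$ and $a'$ therefore fixes the edge $vv'$. So it acts on $P_v$ by a translation along a boundary line. This translation preserves the axis of $a$, and hence is trivial. Thus $g\in\langle z_v\rangle$. By symmetry $g\in\langle z_{v'}\rangle$, whence $g=1$.
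\end{proof}

\subsection{Adjacent fibers}

\begin{prop}\label{prop:adjacent}
Let $v,v'$ be adjacent, and let $z\in\langle z_v\rangle\cap H$ and $z'\in\langle z_{v'}\rangle\cap H$ be nontrivial. Then $\Ent(z)\cap\Ent(z')=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $\half\in\Ent(z)\cap\Ent(z')$. By Lemma~\ref{lem:enter}(1,2), the group $G_v\cap H\leq C(z)$ permutes the finitely many $\langle z\rangle$--orbits in $\Ent(z)$. Hence
\begin{equation}\label{eq:power}
\text{each $c\in G_v\cap H$ satisfies $c^p\half=z^q\half$ for some $p\geq1$ and $q\in\integers$.}
\end{equation}

First apply \eqref{eq:power} to a non-peripheral $c\in G_v\cap H$. Then $a=z^{-q}c^p$ is non-peripheral and preserves $\half$. Since $a$ commutes with $z$, it preserves every halfspace in $\langle z\rangle\half$. By symmetry, some non-peripheral $a'\in G_{v'}\cap H$ preserves every halfspace in $\langle z'\rangle\half$.

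Next apply \eqref{eq:power} to $c=z'$. It shows that $\langle (z')^p\rangle\half\subset\langle z\rangle\half\cap\langle z'\rangle\half$ for some $p\geq 1$. The set $\langle (z')^p\rangle\half$ is infinite, because $\langle z'\rangle\half$ is infinite by Lemma~\ref{lem:enter}(2). So infinitely many hyperplanes are preserved by both $a$ and $a'$. This contradicts Lemmas~\ref{lem:centralizer} and~\ref{lem:finite}.
\end{proof}

\subsection{The charges vanish}

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
Fix a block $B$ and a vertex $v$ with $G_v=\pi_1B$. Put $H_v=G_v\cap H$, and choose a positive power $z$ of $z_v$ lying in $H$. By Lemma~\ref{lem:enter}, the flux through $\Ent(z)$ is a homomorphism $\phi\colon H_v\to\integers$ with $\phi(z)>0$.

Let $v'$ be a neighbor of $v$, and let $z'\in\langle z_{v'}\rangle\cap H$ be nontrivial. Then $z'\in H_v$, so $\Ent(z)$ is a union of $\langle z'\rangle$--orbits. By Proposition~\ref{prop:adjacent}, applied to $z'$ and to its inverse, the flux of $z'$ through each of these orbits is neither positive nor negative. Hence $\phi(z')=0$.

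To pass from $H_v$ to $G_v$, we use the transfer of $\phi$ \cite[Sec~10.1]{Rob}. This is the homomorphism $\tau\colon G_v\to\integers$ given by
\[
\tau(g)=\sum_j\phi\big(r_j^{-1}g^{m_j}r_j\big),
\]
where the cosets $r_jH_v$ represent the $\langle g\rangle$--orbits in $G_v/H_v$ and the $m_j$ are the sizes of these orbits. For $g=z_v$, each term equals $\phi(z_v^{m_j})$, which is positive. For $g=z_{v'}$, the element $r_j^{-1}g^{m_j}r_j\in H_v$ is a power of the fiber at the neighbor $r_j^{-1}v'$ of $v$, so each term is zero. Viewed as a class in $\homology^1(B;\integers)$, the homomorphism $\tau$ is therefore nonzero on the fiber of $B$ and zero on every $Z_i$.

Let $\sigma\in\homology_2(B,\partial B)$ be the Poincar\'e--Lefschetz dual of $\tau$. The component $\sigma_i\in\homology_1(T_i)$ of $\partial\sigma$ is dual, up to sign, to $\tau|_{T_i}$. So $\sigma_i\neq0$, as $T_i$ contains a fiber of $B$, and $\sigma_i$ has zero intersection number with $Z_i$. Since $[Z_i]$ is primitive in $\homology_1(T_i)$, we have $\sigma_i=n_i[Z_i]$ for an integer $n_i\neq0$. The class $\partial\sigma$ vanishes in $\homology_1(B)$, and its remaining components lie in $\partial M$. Hence $\sum_in_i[Z_i]=0$ in $\homology_1(B,B\cap\partial M)$.
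\end{proof}

\begin{rem}\label{rem:surface}
The class $\tau$ also gives the horizontal surface by which chargelessness is often described. Represent $\tau$ by a closed $1$--form, and average it over the circle action along the fibers of $B$. The resulting form takes a nonzero constant value on the generating vector field, so it defines a fibration $B\to S^1$. A fiber of this fibration is a horizontal surface, and its boundary circles in $T_i$ are parallel to $Z_i$ because $\tau(Z_i)=0$.
\end{rem}

\end{document}
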